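\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent{\it Proof.\ }}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\defn}{\noindent{\bf Definition.\ }}
\newenvironment{claim}[1]{\trivlist
  \item[\hskip\labelsep{\bfseries #1.}]\itshape}{\endtrivlist}
\def\punkt{\par\medskip\refstepcounter{subsection}\noindent{\bf\thesubsection.\ }}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\h}{{\mathbb H}}
\newcommand{\CC}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\F}{{\cal F}}
\newcommand{\V}{{\cal V}}
\newcommand{\calo}{{\cal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\qi}{{\mathbf i}}
\newcommand{\qj}{{\mathbf j}}
\newcommand{\qk}{{\mathbf k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
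\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\begin{center}
{\Large\bf Classification of trianalytic subvarieties\\[2mm]
of generalized Kummer varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hspace{0.15\linewidth}
\begin{minipage}[t]{0.75\linewidth}
Let $T$ be a Mumford-Tate generic $2$-dimensional complex torus. We
list all trianalytic subvarieties of the generalized Kummer varieties
of $T$, for every hyperk\"ahler metric. Those of positive dimension
are the components of the loci of subschemes invariant under a
crystallographic group, together with one sporadic series of K3
surfaces built from the Hurwitz quaternions. The same list describes
the trianalytic subvarieties of any hyperk\"ahler manifold of Kummer
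type, provided that the period of its metric avoids a countable set
and a closed set of codimension at least six.
\end{minipage}

\tableofcontents

\section{Introduction}

A closed subset of a hyperk\"ahler manifold is {\bf trianalytic} when
each complex structure induced by the quaternions makes it a complex
subvariety. Its normalization is then a hyperk\"ahler manifold, so one
would like to know all such subsets in the standard compact examples.
This paper treats Beauville's generalized Kummer varieties
$K^{[n-1]}\subset T^{[n]}$, where $T=\C^2/\Lambda$ is a torus
\cite{Beau}.

Kaledin and Verbitsky claimed in \cite{KV1} that for a Mumford-Tate
generic $T$ there are no non-trivial trianalytic subvarieties. They
withdrew the claim in \cite{KV2}: the involution $t\mapsto -t$ has a
fixed component of positive dimension. There they proved that for a
sufficiently general $T$ every trianalytic subvariety is bimeromorphic
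to a quotient of a torus by a Weyl group. By Ginzburg and Kaledin
\cite{GK}, only the types $A$, $B$, $C$ can occur. Later work concerned
the subvarieties which are trianalytic for all metrics at once.
Soldatenkov and Verbitsky \cite{SV} bounded their Betti numbers, and
Kurnosov \cite{Ku} showed that they are never tori. Many examples were
computed as fixed loci, see \cite{Fl} and \cite{KMO}.

We give the complete list under the hypotheses of \cite{KV1}
(Theorem~\ref{main}). These hypotheses allow any K\"ahler class, and
they allow $T$ to have quaternionic multiplication. Fixed loci do not
exhaust the list. For instance, if $\Lambda$ is the ring of Hurwitz
quaternions, the subschemes $\{\pm\qi x,\pm\qj x,\pm\qk x\}$ sweep out
a trianalytic surface in $K^{[5]}$, although they are not the orbits of
a group.

We then extend the classification to deformations of generalized
Kummer varieties (Theorem~\ref{general}). This covers an open dense set
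of metrics with countably many points removed. In particular, it covers
every metric on the Kummer variety of an abelian surface of Picard
number one. We do not classify the subvarieties for the remaining
metrics.

\subsection{Idea of the proof}

By the valid part of \cite{KV1}, a trianalytic subvariety parametrizes
a system of possibly non-reduced points which move linearly on $T$.
Near a collision of these points, the twistor deformation of the
Hilbert scheme is the Calogero-Moser space. The subvariety survives in
this deformation, and the obstructions of orders two and three give
equilibrium equations for the velocities. These are quaternionic
analogues of the locus equations of \cite{DG}, see also \cite{FV}.
Together with a count of the collisions, they determine the moving
points.

The points which stay at rest are found by comparing the K\"ahler and
the symplectic volumes, a device of \cite{V1} used in this context in
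\cite{Ku}. The Riemann-Roch formula turns the equality of volumes into
a vanishing of cohomology, which forces these points to be symmetric.

\section{Definitions and the statement of the theorems}

\punkt Let $T=E/\Lambda$ be a $2$-dimensional complex torus and let
$n\geq3$. Denote by $K=K^{[n-1]}$ the zero fiber of the summation map
$T^{[n]}\to T$, and by $\pi:T^{[n]}\to T^{(n)}$ the Hilbert-Chow map.
We have $H^2(K,\Z)=H^2(T,\Z)\oplus\Z\delta$, where $-\delta$ is the
first Chern class of the tautological bundle. This sum is orthogonal
for the Beauville-Bogomolov form $q$, which is the intersection form on
$H^2(T)$ and has $q(\delta)=-2n$.

A hyperk\"ahler structure on $K$ compatible with the canonical
holomorphic $2$-form $\Omega$ is given by a K\"ahler class
$$
\kappa=\omega-\eps\delta .
$$
Here $\eps>0$, and $\omega$ is a constant K\"ahler form on $E$.

\punkt\label{criterion} We use the following results of Verbitsky. The
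normalization of a trianalytic subvariety is an immersed hyperk\"ahler
manifold \cite{V2}. A complex subvariety of dimension $2k$ is
trianalytic if and only if its class is $SU(2)$-invariant, and also if
and only if $\omega_I^{2k}$ and $\omega_J^{2k}$ have the same integral
over it \cite{V1}.

Let $Z$ be a simple hyperk\"ahler manifold, and let $r:Z\to K$ be a
holomorphic map with $r^*\Omega\neq0$. By the Fujiki relation, the last
criterion says that $r(Z)$ is trianalytic if and only if
\begin{equation}\label{volume}
\frac{q_Z(r^*\kappa)}{q(\kappa)}
=\frac{q_Z(r^*\re\Omega)}{q(\re\Omega)}.
\end{equation}

\punkt\label{cone} The torus $T$ is {\em Mumford-Tate generic} if, for
some hyperk\"ahler structure on $T$, all integral $(p,p)$-classes on
all powers $T^l$ are $SU(2)$-invariant. This holds for all but
countably many members of any twistor family. Every irreducible
subvariety of $T^l$ is then a translate of a quaternionic subtorus
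\cite[Section 6]{KV1}.

In this case all curves in $K$ are contracted by $\pi$. A class in the
positive cone is K\"ahler if it is positive on all rational curves
\cite{Bou}, \cite{Hu}. So the K\"ahler cone of $K$ is the half $\eps>0$
of the positive cone.

\punkt \defn A {\em crystallographic group} is a discrete group $\Pi$
of affine transformations of $E$ which contains $\Lambda$ and whose
linear parts lie in $SU(E,\omega)$. We denote by $K^\Pi\subset K$ the
set of subschemes whose preimage in $E$ is $\Pi$-invariant.

We do not require $\Pi$ to normalize $\Lambda$, so it need not act on
$K$.

\punkt\label{octa} Let ${\mathfrak O}\subset\h$ be the Hurwitz order.
Let $B=\h/{\mathfrak O}$, with a complex structure given by a right
multiplication. The group $Q_8=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$ acts on
$B$ from the left. The elements $\qi,\qj,\qk$ have the same four fixed
points, and the other twelve points of $B[2]$ form three orbits of size
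four. Choose an integer $l\geq0$ for each of these orbits, and let
$\xi_0\subset B$ be the subscheme defined by the ideals $\m_p^{l}$ at
the twelve points. Let $b:T\to B$ be an isogeny followed by a
translation.

\defn Assume that $\omega$ is $Q_8$-invariant under the identification
$E=\h$ given by $b$. The closure in $T^{[n]}$ of the set of subschemes
\begin{equation}\label{octahedron}
b^{-1}\big(\{\pm\qi x,\pm\qj x,\pm\qk x\}\sqcup\xi_0\big),
\qquad x\in B\setminus B[2],
\end{equation}
is called an {\em octahedral surface}.

The summation map is constant on this surface, so a translate of it
lies in $K$. We have $n=\deg b\cdot(6+4m)$, where $m$ is a sum of three
triangular numbers, hence an arbitrary non-negative integer. The values
of $n$ which occur are thus the even numbers other than the powers of
two.

\punkt\label{main} Here is the main result.

\begin{claim}{Theorem}
Let $T$ be Mumford-Tate generic, and equip $K$ with any hyperk\"ahler
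structure compatible with $\Omega$. The irreducible trianalytic
subvarieties of $K$ of positive dimension are exactly
\begin{itemize}
\item[(i)] the connected components of positive dimension of the sets
$K^\Pi$, for all crystallographic groups $\Pi$, and
\item[(ii)] the octahedral surfaces contained in $K$.
\end{itemize}
No subvariety belongs to both classes. The normalization of each of
them is a generalized Kummer variety, or is bimeromorphic to a Hilbert
scheme of points on a K3 surface.
\end{claim}

\punkt\label{general} Now let $M$ be any hyperk\"ahler manifold
deformation equivalent to $K^{[n-1]}$. Its {\em period} is the positive
$3$-space $W\subset H^2(M,\R)$ spanned by the three K\"ahler classes.
The positive $3$-spaces form a manifold of dimension $12$. Put
$N=W^\perp\cap H^2(M,\Z)$.

\begin{claim}{Theorem}
In the manifold of positive $3$-spaces there is a locally finite union
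$\D$ of closed submanifolds of codimension at least $6$, on which
$\rk N\geq2$, with the following property. Assume that $W\notin\D$, and
that $W$ is not defined over $\Q$ or over a quadratic field. Then a
diffeomorphism identifies the trianalytic subvarieties of $M$ with
those of a hyperk\"ahler manifold $K$ as in Theorem~\ref{main}.

If moreover $\rk N\leq1$, then every irreducible trianalytic subvariety
of positive dimension is a component of the fixed locus of a group of
automorphisms acting trivially on $H^2(M)$.
\end{claim}

The last assertion applies to every K\"ahler class on the Kummer
variety of any torus $T$ of Picard number at most one. Indeed,
$\delta\notin N$ gives $\rk N\leq1$. If $W$ were defined over a field
of degree at most two, so would be the period plane $W\cap\delta^\perp$
of $T$, and $T$ would have Picard number at least two.

\section{Reduction to systems of particles}

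\punkt Until Section~\ref{final}, $T$ is Mumford-Tate generic,
$X\subset K$ is an irreducible trianalytic subvariety of dimension
$2k>0$, and $r:Z\to K$ is its normalization.

We identify $E$ with $\h$ by means of the hyperk\"ahler structure of
\ref{cone}, with the complex structures acting on the right. This
structure may be unrelated to $\omega$. We scale it so that
$\vol T=1$. Left multiplication by $a\in\h$ is complex linear, with
determinant $|a|^2$. If it preserves a lattice, then $2\re a\in\Z$.

\punkt The following lemma is contained in \cite[Section 6]{KV1}.

\begin{claim}{Lemma}
There are distinct affine maps $f_i:\h^k\to T$, whose linear parts
$a_i$ are $\h$-linear and have no common kernel, and subschemes
$\xi_i\subset E$ of lengths $m_i$ supported at $0$, such that $X$ is
the closure of the set of subschemes $\bigsqcup_i(f_i(z)+\xi_i)$, for
general $z\in\h^k$.
\end{claim}

\proof Write a general cycle in $\pi(X)$ as $\sum m_it_i$ with distinct
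$t_i$. The tuples $(t_i)$ fill a subvariety of a power of $T$. A
component $Y$ of it is a translate of a quaternionic subtorus, and
$\h^k$ is the universal cover of $Y$. On each diagonal stratum the form
$\Omega$ is pulled back from $T^{(n)}$ \cite[Proposition 4.5]{V3}, so
$X\to\pi(X)$ is generically finite. The punctual parts therefore give a
meromorphic map from a generically finite cover of $Y$ to a product of
punctual Hilbert schemes. The target is projective and $Y$ has no
divisors, so this map is constant. \qed

We call the pairs $(f_i,\xi_i)$ {\em particles}. Since $X\subset K$, we
have $\sum m_ia_i=0$.

\punkt\label{mirror} Let $G$ be the group of affine transformations $g$
of $\h^k$ such that $(f_i,\xi_i)\mapsto(f_i\circ g,\xi_i)$ permutes the
particles. It is discrete and preserves the metric $\sum m_i|a_i|^2$.
The quotient $\h^k/G$ is bimeromorphic to $X$ and finite over $\pi(X)$.
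Hence we have a holomorphic bimeromorphic map $\varpi:Z\to\h^k/G$. It
preserves the symplectic forms, so it is a crepant resolution. A
quaternionic affine hyperplane fixed pointwise by a non-trivial element
of $G$ is called a {\em mirror}.

\begin{claim}{Lemma}
If $a_i\neq a_j$, every component of $\{f_i=f_j\}$ is a mirror.
\end{claim}

\proof Otherwise $Z$ is locally isomorphic to $\h^k$ near a general
point of this component. The universal subscheme is finite and flat
over $Z$, hence Cohen-Macaulay, hence locally connected in codimension
one \cite{Ha}. But its branches are graphs of particles, at least two
of them meet, and any two meet in codimension at least two. \qed

\punkt\label{roots} The linear forms on $\h^k$ make a left vector space
over $\h$ with a Hermitian product $\langle\ ,\ \rangle$. A {\em root}
is a form $\alpha$ of norm one proportional to some $a_i-a_j\neq0$. The
roots span this space, because $\sum m_ia_i=0$.

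Given a root, choose orthogonal coordinates $(x,y)\in\h\times\h^{k-1}$
with $x=\alpha$, and write
$$
a_i=u_i\alpha+a_i',\qquad u_i=\langle a_i,\alpha\rangle .
$$
We call $u_i$ the {\em velocity} and $|u_i|$ the {\em speed} of the
particle. The particle is {\em moving} if $u_i\neq0$. The particles
with a given $a_i'$ form a {\em string}. Only particles of the same
string can coincide along a hyperplane $x={\rm const}$.

\section{Collisions and the Calogero-Moser space}

\punkt\label{balance} Fix a root and a mirror $x={\rm const}$. Shifting
$x$, we assume that the mirror is $x=0$. Particles which coincide on it
form a {\em cluster}. The stabilizer of the mirror permutes each
cluster, so $\sum m_iu_i=0$ over each cluster. Write $j\sim i$ if $j$
is another particle in the cluster of $i$, and put $u_{ij}=u_i-u_j$.

Let $\rho_s(a)\phi=\phi\circ a^{-1}$ be the action of $\h^*$ on the
space $\Sym^sE^*$ of complex polynomials of degree $s$. Set
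$$
c_i=u_i^{-1}\sum_{j\sim i}m_j\frac{u_{ij}}{|u_{ij}|^4},\qquad
R_i^s=\sum_{j\sim i}\frac{m_j}{|u_{ij}|^2}\,\rho_s(u_{ij}).
$$
This section is devoted to the following statement.

\begin{claim}{Proposition}
\begin{itemize}
\item[(i)] The number $c_i$ is the same for all moving particles, in
all clusters.
\item[(ii)] For every particle $i$, the Hamiltonian vector fields of
the quadratic forms in the image of $R^2_i$ preserve $\xi_i$.
\item[(iii)] If the ideal of $\xi_i$ is $\m^l$ with $l\geq2$, then
$R^3_i=0$.
\end{itemize}
\end{claim}

\punkt\label{blocks} Let $\CC_m$ be the space of solutions of
$$
[A_1,A_2]+\zeta=vw
$$
modulo $GL_m$. Here $A_1,A_2$ are $m\times m$ matrices, $v$ is a cyclic
vector, $w$ is a covector, and $\zeta\in\C$. This is an irreducible
smooth family of symplectic manifolds over the $\zeta$-line, with zero
fiber $E^{[m]}$; see \cite{Na}, \cite{Wi}. As for any Hamiltonian
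reduction, the class of the symplectic form is linear in $\zeta$. It
equals $\zeta\delta$ up to a non-zero factor independent of $m$.

For a polynomial $\phi$ on $E$, let $V_\phi$ be the Hamiltonian vector
field of the symmetrized trace $\tr\phi(A_1,A_2)$. On $E^{[m]}$ it is
induced by the Hamiltonian field of $\phi$. Put $\ell=x_1+\tau x_2$ and
$A_\tau=A_1+\tau A_2$. Then $V_{\psi(\ell)}$ fixes $A_\tau,v,w$ and
moves $A_2$ with velocity $\psi'(A_\tau)$.

Suppose that the spectrum of $A_\tau$ is divided into disjoint groups,
so that $A_\tau=\bigoplus D_i$. The corresponding diagonal blocks of
$(A_1,A_2,v,w)$ again solve the equation. They give points
$p_i(\tau)\in\CC_{m_i}$ which depend only on the line spanned by
$\ell$, so $\tau$ ranges over $\C P^1$. A dot denotes
$\partial/\partial\tau$.

\begin{claim}{Lemma}
We have $\dot p_i=\zeta^2V_{\psi_i(\ell)}$, where
$\psi_i(t)=\sum_{j\neq i}\tr(t-D_j)^{-2}$.
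\end{claim}

\proof By density, assume that $A_\tau$ has simple eigenvalues $q_a$.
In an eigenbasis we have $v_aw_a=\zeta$, $(A_2)_{aa}=\dot q_a$ and
$(A_2)_{ab}=v_aw_b/(q_a-q_b)$, and the $q_a,\dot q_a$ are local
coordinates. Second order perturbation theory gives the classical
equation $\ddot q_a=-2\zeta^2\sum_{b\neq a}(q_a-q_b)^{-3}$. The terms
with $b$ in the group of $a$ describe a constant point of $\CC_{m_i}$.
The other terms add up to $\zeta^2\psi_i'(q_a)$. \qed

\punkt Extend the hyperk\"ahler structure from $K$ to
$T^{[n]}=(K\times T)/T[n]$ by a flat one on $T$, compatibly with the
canonical $2$-form. Take a general point of the mirror. The fiber of
$\pi$ over the corresponding cycle has a neighborhood $O$ which is a
product of Hilbert schemes of balls, one for each cluster.

Classes pulled back from $T^{(n)}$ vanish on $O$. So the twistor form
$\Omega+2\zeta\omega_I-\zeta^2\overline\Omega$ has class
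$-2\eps\zeta\delta$ on $O$. Since $H^1(O,\calo)=0$, the group
$H^1(O,\calo/\C)$ embeds into $H^2(O,\C)$. By induction on the order, a
formal symplectic deformation of $O$ is thus determined by the class of
its form; compare \cite{KV3}. After rescaling $\zeta$, the twistor
deformation of $O$ is therefore isomorphic modulo $\zeta^4$ to the
product over the $\zeta$-line of the families $\CC$ attached to the
clusters.

The twistor deformation of $Z$ maps to this family. Pull it back to the
complement of the mirror near the chosen point of $\h^k$. The
coordinates $y$ lift to the deformation, being affine functions of the
centers of mass of the clusters. Fixing their values, we get a flat
deformation modulo $\zeta^4$ of a punctured bidisc
$U^*=U\setminus\{0\}$ with coordinate $x$.

Wherever $\ell(u_{ij}x)\neq0$ for all $j\sim i$, the construction of
\ref{blocks} gives one block $p_i$ for each particle. Modulo $\zeta$ it
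is a translate of $\xi_i$. Let $z_i\in E$ be its center of mass, given
by normalized traces, relative to that of the cluster. Then
$z_i\equiv u_ix$ modulo $\zeta$. Expand $\psi_i$ at the center of the
block. With this center as the origin, Lemma~\ref{blocks} reads
\begin{equation}\label{flow}
\dot p_i=\zeta^2\sum_{s\geq1}\psi_{is}V_{\ell^s},\qquad
\psi_{is}\equiv(-1)^s(s+1)\sum_{j\sim i}
\frac{m_j}{\ell(u_{ij}x)^{s+2}}\pmod\zeta .
\end{equation}
The sum over $s$ is finite, since the centered block is nilpotent.

\punkt\label{class} For $a\in\h^*$ and a linear functional $L$ on
$\Sym^sE^*$, consider
$$
\theta(L,a)=\frac{L(\ell^s)\,d\tau}{\ell(ax)^{s+2}}.
$$
For each $x\in U^*$ this is a $1$-form on $\C P^1$ with a single pole,
hence without residue. Locally in $x$ it has a primitive, and the
differences of the primitives define a class
$[\theta(L,a)]\in H^1(U^*,\calo)$. This construction is additive and
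$\calo(U)$-linear. Recall that $H^1(U^*,\calo)$ consists of series in
the monomials $x_1^{-d}x_2^{-e}$ with $d,e\geq1$.

\begin{claim}{Lemma}
We have $[\theta(L,a)]=[\theta(|a|^{-2}L\circ\rho_s(a),1)]$. The class
$[\theta(L,1)]$ is homogeneous of degree $-s-2$, and it vanishes only
if $L=0$.
\end{claim}

\proof For the first claim, reparametrize $\C P^1$ by
$\ell\mapsto\ell\circ a$. For the second, take the primitive vanishing
at $\tau=0$ on $\{x_1\neq0\}$ and the one vanishing at $\tau=\infty$ on
$\{x_2\neq0\}$. For $0\leq e\leq s$ the integral
$\int_0^\infty\tau^e(x_1+\tau x_2)^{-s-2}d\tau$ is a non-zero multiple
of $x_1^{e-s-1}x_2^{-e-1}$. \qed

\punkt We prove (i) and (ii). Choose a moving particle $o$ and put
$\hat x=u_o^{-1}z_o$. This is a lift of $x$ which does not depend on
$\tau$ modulo $\zeta^2$.

Let $h$ be a function of the blocks which vanishes modulo $\zeta$ on
our family. By \eqref{flow}, $h\equiv\zeta h_1(x)$ modulo $\zeta^2$,
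with $h_1$ independent of $\tau$. It is holomorphic on $U^*$, hence on
$U$. The function $\zeta^{-2}(h-\zeta h_1(\hat x))$, taken modulo
$\zeta$, is a global primitive of $\zeta^{-2}\dot h\,d\tau$. So the
class of this form vanishes.

First let $h=u_i^{-1}z_i-u_o^{-1}z_o$. Only $s=1$ contributes. For
linear $\phi$ the field $V_\phi$ is a translation, and
$V_{\rho_1(a)\phi}=|a|^{-2}aV_\phi$. Lemma~\ref{class} gives $c_i=c_o$.

Next let $h$ be a translation invariant function on $\CC_{m_i}$,
defined near $\xi_i$ and vanishing there. The part of degree $-4$ of
the class gives $(V_\phi h)(\xi_i)=0$ for all $\phi$ in the image of
$R_i^2$. Since $V_\phi$ also fixes the center of $\xi_i$, it vanishes
at $\xi_i$.

\punkt We prove (iii). Put $m=m_i$. The group $GL(E)$ acts on the
quotient of $\CC_m$ by translations. The tangent space to $E^{[m]}$ at
$\m^l$ is $\Hom(\m^l/\m^{l+1},\m^{l-1}/\m^l)$. Hence the quotient has
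equivariant local coordinates $(h,\zeta)$ in which the scalars act on
the vector $h$ with weight $1$ and on $\zeta$ with weight $2$.

For $\phi$ of degree $s$, the function $V_\phi h$ has weight $s-1$. So
it is linear in $h$ for $s=2$, and it lies in $(h,\zeta)^2$ for
$s\geq4$. For $s=3$ it equals $\zeta\beta(\phi)$ modulo $(h)^2$, where
$\beta$ is an $SL(E)$-equivariant linear map.

We claim that $\beta\neq0$, so that $\beta$ is injective. The curve
$h=0$ is fixed pointwise by $SL(E)$, so $\tr A_\tau^s=0$ on it for all
$\tau$ and $s>0$. In particular,
$\tr A_1A_2A_1A_2=-2\tr A_1^2A_2^2$. Therefore
$$
-6\tr A_1^2A_2^2=\tr[A_1,A_2]^2=m(m-1)\zeta^2 .
$$
The derivative of $\tr A_2^3$ along $V_{x_1^3}$ is
$9\tr A_1^2A_2^2\neq0$, while its derivatives along translations vanish
on this curve. Thus $V_{x_1^3}$ is not a translation there, as claimed.

On our family $h\equiv0$ modulo $\zeta$, so $\dot h\equiv0$ modulo
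$\zeta^3$. As before we can write
$h=\zeta h_1(\hat x)+\zeta^2h_2(\hat x)+\zeta^3h_3$, with $h_1,h_2$
holomorphic on $U$. Modulo $\zeta$,
$$
\dot h_3=\zeta^{-3}\dot h-dh_1(\zeta^{-2}\dot{\hat x}).
$$
The right-hand side is $\psi_{i3}\beta(\ell^3)$ plus terms of the type
considered in \ref{class} with $s\leq2$ and coefficients in $\calo(U)$.
The classes of the latter only involve degrees $\geq-4$. The vanishing
of the part of degree $-5$ gives $\beta\circ R_i^3=0$. This proves
Proposition~\ref{balance}. \qed

\section{Particles of one string}

\punkt Fix a root $\alpha$. Let $\Pi_\alpha\subset G$ be the subgroup
which acts only on the coordinate $x$. It preserves every string. Let
$P$ be its group of translations, $\Gamma=\Pi_\alpha/P$ its group of
linear parts, and $\Sigma\subset\h$ the set of points with non-trivial
stabilizer.

For $i\neq j$ in one string, the set $\{x:f_i=f_j\}$ is empty if
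$u_i=u_j$, and otherwise it is a coset of a lattice. Its density is
$|u_{ij}|^4$ in both cases. By Lemma~\ref{mirror} it lies in $\Sigma$.
Hence $\Gamma\neq1$ and $P$ has rank $4$. The group $\Gamma$ acts on
the torus $B=\h/P$ by affine maps. In this section an {\em orbit} is a
$\Pi_\alpha$-orbit of moving particles.

\punkt\label{count} We begin by counting collisions.

\begin{claim}{Lemma}
\begin{itemize}
\item[(i)] Velocities from two different orbits of one string are
orthogonal in $\h=\R^4$.
\item[(ii)] For a moving particle $i$ we have
$u_i^{-1}\Lambda\subset P$. The particles with linear part $a_i$ are
the translates of $f_i$ by $u_iP/\Lambda$, and their number is
$(|u_i|^4\vol B)^{-1}$.
\end{itemize}
\end{claim}

\proof Let $O$ be an orbit and let $i$ be a particle of the same
string. For $x\in\Sigma$, the set of $j\in O$ with $f_j=f_i$ at $x$ is
invariant under the stabilizer of $x$. So its velocities add up to
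zero. Let $\mu$ be the density of $\Sigma$. Averaging over $\Sigma$, we
get
$$
\sum_{j\in O}|u_{ij}|^4u_j=
\begin{cases}0,&i\notin O,\\-\mu u_i,&i\in O.\end{cases}
$$

Suppose that $i\notin O$. Put $t_j=\re(u_i\bar u_j)$ and
$\sigma=|u_i|^2+|u_j|^2$. Then $\sum t_j=0$ and
$\sum(\sigma-2t_j)^2t_j=0$, so $\sum t_j^2(t_j-\sigma)=0$. Since
$t_j<\sigma$, all $t_j$ vanish. This proves (i).

For $i\in O$ the formula reads
$\nu|u_i|^4\sum_{\gamma\in\Gamma}|1-\gamma|^4\gamma=-\mu$, where
$\nu=[P:P\cap u_i^{-1}\Lambda]$. Counting the fixed points of $\Gamma$
on $B$ in the same way gives $\sum|1-\gamma|^4\gamma=-\mu\vol B$. Thus
$\nu\vol B=|u_i|^{-4}$. So the lattices $P\cap u_i^{-1}\Lambda$ and
$u_i^{-1}\Lambda$ have the same covolume and coincide. Together with
(i), this proves (ii). \qed

Fix $y$. By (ii), the inverse of $x\mapsto f_i$ descends to an affine
isogeny $b_i:T\to B$, and the orbit of $i$ occupies the set
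$b_i^{-1}(\Gamma x)$. It also follows that an orbit meets a cluster in
at most one orbit of the stabilizer of the mirror.

\punkt\label{fast} Next we use the second and third parts of
Proposition~\ref{balance}.

\begin{claim}{Lemma}
A moving particle $i$ of maximal speed in its string has $m_i=1$.
\end{claim}

\proof Average $R_i^s$ over all mirrors $x\in\Sigma$. Up to an
invertible factor on the right, the result is
$$
R^s=\sum_jm_j|q_j|^2\rho_s(q_j),\qquad q_j=1-u_ju_i^{-1},
$$
where $j$ runs over the particles of the string with $u_j\neq u_i$. Put
$e_j=\re(q_j^2)/|q_j|^2$.

If $j$ is not in the orbit of $i$, then $u_ju_i^{-1}$ is imaginary of
norm at most one, so $\re q_j=1$ and $e_j\geq0$. If $u_j=u_i\gamma$
with $\gamma\in\Gamma\setminus\{1\}$, then $\re q_j=|q_j|^2/2$ and
$e_j=-\re\gamma$. These last $e_j$ have a positive sum, since
$\sum_{\gamma\neq1}\gamma=-1$, and they all come with $m_j=m_i$.

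The operator $|q_j|^2\rho_2(q_j)$ is a complexified rotation of $\R^3$
through an angle with cosine $e_j$. So the Hermitian part of $R^2$ is
at least $\sum m_je_j>0$, and $R^2$ is invertible. By
Proposition~\ref{balance}(ii) the subscheme $\xi_i$ is
$SL(E)$-invariant, so its ideal is some $\m^l$. Finally,
$$
\tr R^3=4\sum_jm_j\frac{\re q_j}{|q_j|^2}\,e_j>0,
$$
and Proposition~\ref{balance}(iii) gives $l=1$. \qed

\punkt\label{speed} We can now describe the strings.

\begin{claim}{Proposition}
The moving particles of a string are reduced and have the same speed.
If the string has several orbits, then $\Gamma$ is cyclic and contains
$-1$, the origin of $B$ being a fixed point of $\Gamma$. For $i,j$ in
different orbits we then have $b_j=g\circ b_i$, where $g$ is an affine
automorphism of $B$ with $g^2=-1$.
\end{claim}

\proof Let $i,j$ be in different orbits, with
$\varrho=|u_i|^2/|u_j|^2\geq1$. By Lemma~\ref{count}, $\Gamma$ spans a
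proper subalgebra of $\h$. So it is cyclic, of order $2$, $3$, $4$ or
$6$. Take a fixed point as the origin. Then
$\Sigma/P\subset B[2]\cup B[3]$.

Let $C=\{t\in T:b_i(t)=b_j(t)\}$. The set $b_i(C)$ is a coset contained
in $\Sigma/P$. It cannot contain points $p$ and $p'$ of orders $2$ and
$3$, since $2p'-p$ would have order $6$. So it is fixed pointwise by
one element $\gamma\in\Gamma$ of order $2$ or $3$.

Thus $b_i-\gamma b_j$ vanishes on $C$. By orthogonality it has the same
degree as $b_i-b_j$. Hence
\begin{equation}\label{unit}
b_i-\gamma b_j=g_0\circ(b_i-b_j)
\end{equation}
for a linear automorphism $g_0$ of $B$. Its real part is
$(1+\varrho\re\gamma)/(1+\varrho)$, and it lies in $\frac12\Z$. So
either $\gamma=-1$ and $\varrho\in\{1,3\}$, or $\gamma$ has order $3$
and $\varrho=2$.

Consider a cluster at a mirror whose stabilizer has order $d$. Let
$m_0\geq0$ be the length of its particle of velocity zero. Since
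$\sum_{z^d=1,\,z\neq1}|1-z|^{-2}=(d^2-1)/12$, we have
\begin{equation}\label{force}
c_i=\frac1{|u_i|^4}\Big(m_0+\frac{d^2-1}{24}\,m_i\Big)
+\sum_h\frac{d\,m_h}{(|u_i|^2+|u_h|^2)^2},
\end{equation}
where $h$ runs over the other orbits which meet the cluster.

Suppose that $\varrho>1$ and that $i$ has maximal speed, so $m_i=1$.
Apply \eqref{force} to a cluster at a point of $C$. We get
$$
|u_j|^4(c_j-c_i)\geq\frac{d^2-1}{24}(1-\varrho^{-2})
+(m_j-1)\Big(\frac{d^2-1}{24}-\frac d{(1+\varrho)^2}\Big).
$$
The last bracket is non-negative both for $\varrho=3$, $d\geq2$ and for
$\varrho=2$, $d\geq3$. So $c_j>c_i$, contrary to
Proposition~\ref{balance}(i). All speeds are therefore equal, and
Lemma~\ref{fast} applies to all moving particles.

Now $\varrho=1$, $\gamma=-1$ and $g_0^2=-1$. Equation \eqref{unit}
becomes $(1+g_0)(b_j-g_0b_i)=0$. So $b_j=g_0b_i+p$ with $(1+g_0)p=0$,
and $g(x)=g_0x+p$ satisfies $g^2=-1$. \qed

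\section{The non-constant particles}

\punkt\label{types} Every non-constant particle is moving for some
root, so it is reduced. In this section we prove the following.

\begin{claim}{Proposition}
In suitable affine coordinates, one of the following holds.
\begin{itemize}
\item[(A)] There are no constant particles, and the particles form
$k+1$ cosets of a fixed finite subgroup of $T$.
\item[(B)] The non-constant particles form the image in $T$ of
$\Pi x_1\cup\dots\cup\Pi x_k$. Here $\Pi\supset\Lambda$ is a discrete
group of affine transformations of $\h$, whose linear parts are unit
quaternions, not all equal to $1$.
\item[(C)] We have $k=1$ and $\h/G=B/\pm1$, and the non-constant
particles form $b^{-1}\{\pm\qi x,\pm\qj x,\pm\qk x\}$, with $B$ and $b$
as in \ref{octa}.
\end{itemize}
\end{claim}

\punkt Let $k=1$. There is one string, and $G=\Pi_\alpha$. If there is
one orbit, we are in case (B) by Lemma~\ref{count}. Otherwise, by
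Proposition~\ref{speed}, the orbits are $b^{-1}(g_e\Gamma x)$, where
$g_1=1$ and $(g_e^{-1}g_{e'}\gamma)^2=-1$ for all $e\neq e'$ and
$\gamma\in\Gamma$.

The set $\bigcup g_e\Gamma$ is not a group. Otherwise the lifts of its
elements would permute the particles and lie in $G$. With two orbits it
would be a group, since $g_2^2=-1$ and
$g_2\gamma g_2^{-1}=\gamma^{-1}$. By orthogonality, there are thus
three or four orbits, and $\Gamma=\{\pm1\}$. The elements $g_e$ with
$e>1$ anticommute.

Let $p\in B[2]$. The clusters at $x=p$ lie at the points $t$ over the
$g_ep$. Let $o(t)$ be the number of $e$ with $g_ep=b(t)$, and let
$m_0(t)$ be the length of the constant particle at $t$. By
\eqref{force} and Proposition~\ref{balance}(i),
\begin{equation}\label{parity}
2m_0(t)+o(t)\ \text{ is the same for all these clusters.}
\end{equation}
In particular, all the $o(t)$ have the same parity.

Suppose that there are four orbits. After a change of sign, $g_4$ is
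$g_2g_3$ followed by the translation by some $p'\in B[2]$. This
translation commutes with all the $g_e$, and $p'\neq0$ because we do
not have a group. Let $p$ be a fixed point of $g_2$. Then $g_1p=g_2p$
and $g_3p\neq g_4p$. By parity, three of the points $g_ep$ equal $p$
and the fourth is $p+p'$. By \eqref{parity}, $m_0$ is larger over
$p+p'$ than over $p$. But $p+p'$ is also fixed by $g_2$, which gives
the opposite inequality.

So there are three orbits, and $g_2,g_3$ generate $Q_8$. By parity they
have the same fixed points. Take one of them as the origin, and write
$g_2=\qi$, $g_3=\qj$. Then $(1-\qi)^{-1}P=(1-\qj)^{-1}P$, so $P$ is
also preserved by the unit $(1-\qi)(1-\qj)^{-1}$ of order six. Thus $P$
is a left module over the Hurwitz order, necessarily free of rank one.
Replacing $x$ by $\qk x$, we obtain (C).

\punkt Now let $k\geq2$. Let $\Delta$ be the set of non-zero linear
parts. Any two of them lie in one string for the root proportional to
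their difference.

If $a,b\in\Delta$ and $|a|>|b|$, their speeds in this string differ, so
$b$ is not moving and $\langle a,b\rangle=|b|^2$. The sum of all $a$ of
maximal norm is $G$-invariant, hence orthogonal to all roots, hence
zero. So no such $b$ exists. Thus all elements of $\Delta$ have the
same norm, and their sum is zero.

Any two of them now have the same non-zero speed along their
difference. By Lemma~\ref{count}(ii), each is the linear part of the
same number of particles. Using that lemma again, we conclude:
\begin{equation}\label{minuscule}
\text{for each root $\alpha$, all non-zero numbers
$|\langle a,\alpha\rangle|$, $a\in\Delta$, are equal.}
\end{equation}
Call a root {\em fast} if this number is as large as possible. Rescale
the metric so that the maximum is $1$.

Let $\alpha$ be fast. We claim that it has moving elements in one
string only. Let $a=u\alpha+a'$ be moving, and let $c=u_c\alpha+c'$ run
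over the moving elements of some string. The $u_c$ have norm one and
mean zero. Put $z=|a|^2-\langle a',c'\rangle$. The mean of
$|\langle a,a-c\rangle|^2$ is $|z|^2+1$, and the mean of $|a-c|^2$ is
$2\re z$. By maximality the first does not exceed the second, so $z=1$.
Since $|a'|=|c'|$, this gives $a'=c'$.

\punkt Let $\Delta_0$ be the set of moving elements for $\alpha$, and
let $o$ be their common component orthogonal to $\alpha$. We have
$\Delta_0\neq\Delta$, since otherwise $o=0$ and $k=1$.

Take $a\in\Delta_0$ and $c\in\Delta\setminus\Delta_0$. The quaternionic
affine line through $a$ and $c$ contains no other point of $\Delta$. So
their velocities along it are opposite, the corresponding particles
form one orbit, and the reflection in $a-c$ preserves $\Delta$.
Consequently $G$ is transitive on the non-constant particles, and
$\langle a,c\rangle$ is real. The number
$$
p(c)=\langle a,a-c\rangle=\tfrac12|a-c|^2=1+|o|^2-\langle o,c\rangle
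$$
does not depend on $a\in\Delta_0$. For another $b\in\Delta_0$ we have
$\langle b,a-c\rangle=p(c)-1+u_b\bar u_a$. By \eqref{minuscule} this
has norm $p(c)$ or $0$. So either $p(c)=1$, or $p(c)=2$ and
$u_b=-u_a$.

Suppose that $p(c)=1$ for all $c$. Then $\langle o,c\rangle=|o|^2$ on
the whole of $\Delta$, so $o=0$. By transitivity, any two elements of
$\Delta$ are proportional or orthogonal. Hence each non-constant
particle depends on only one of $k$ orthogonal coordinates. Suppose
that $g\in G$ takes one particle depending on $x_1$ to another. Then
the map which acts as $g$ on $x_1$ and fixes the other coordinates also
lies in $G$. So these particles form one $\Pi_\alpha$-orbit, and we are
in case (B).

Suppose that $p(c)=2$ for some $c$. Then $\Delta_0=\{a,b\}$,
$|c-o|^2=3$, and $a-c$ gives a fast root. So every other element of
$\Delta$ is equidistant from $a$ and $c$. Assume that $p(e)=1$. The
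reflection in $a-e$ takes $b$ to $e'=2o-e$. Both $e$ and $e'$ are at
distance $\sqrt2$ from $a$, hence from $c$. This is impossible, since
their midpoint is $o$.

Thus all the differences $a-e$ give fast roots. Applying the above to
them, we see that $\Delta$ is a regular simplex with real Hermitian
products, so it has $k+1$ vertices. There is no constant particle,
since otherwise $a$ would give a root with speed $|a|>1$.
Lemma~\ref{count}(ii), applied to the edges, shows that we are in case
(A). This proves Proposition~\ref{types}. \qed

\section{The constant particles}

\punkt\label{octa.proof} We treat case (C) first.

\begin{claim}{Proposition}
In case (C), $X$ is an octahedral surface. Conversely, every octahedral
surface in $K$ is trianalytic, and its normalization is the Kummer
surface $S$ of $B$.
\end{claim}

\proof In case (C) we have $Z=S$. By Lemma~\ref{mirror}, the constant
particles lie over $B[2]$. Each is the center of a cluster whose moving
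part is either a pair $\pm x$ or an octahedron
$\{\pm\qi x,\pm\qj x,\pm\qk x\}$. The operator
$\rho_2(\qi)+\rho_2(\qj)+\rho_2(\qk)=-1$ is invertible. So in both
cases Proposition~\ref{balance}(ii) shows that the ideal of the center
is some $\m^l$. By \eqref{parity}, $l$ is constant over each of the
three orbits of size four.

Write $x=se$, where $e$ runs over a local section of
$E\setminus\{0\}\to\C P^1$. Then $(s^2,e)$ are local coordinates on $S$
near an exceptional curve. A cluster extends to a flat family over this
curve if and only if the $\calo_S$-module generated by the restrictions
of polynomials is locally free. That module is then the tautological
bundle. It is an extension of the free module $\calo_S\otimes\C[E]/\m^l$
by the module generated by the values of $\m^l$ at the moving points.

For a pair, the latter module is free, with generators of orders $l$
and $l+1$ in $s$. Its determinant has order $2l+1$.

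For an octahedron, the vectors $\qi e,\qj e,\qk e$ span $E$. For
finitely many $e$ two of them are proportional, with ratio
$\pm\sqrt{-1}$. Suppose that $l\geq1$. The even part of the module,
divided by its lowest power of $s$, is a submodule of $\calo_S^3$. It
is proper exactly at these special points of the curve $s=0$. So it is
not locally free, and we must have $l=0$.

Let $l=0$. For every $e$, the polynomials of degrees $0$ and $2$ span
the even functions on the six points, and those of degrees $1$ and $3$
span the odd ones. So the module is locally free, with generators of
orders $0,1,1,2,2,3$. Its determinant has order $9$.

Thus $X$ has the form \eqref{octahedron}, and every family of this form
extends to a generically injective holomorphic map $r:S\to T^{[n]}$.
It remains to check when \eqref{volume} holds. Put $\nu=\deg b$, and
let $C_p$ be the sixteen exceptional curves. Then
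$r^*\delta=\frac\nu2\sum d_pC_p$, where $d_p=9$ at four points and
$d_p=3(2l_p+1)$ at the other twelve. Hence
$$
(r^*\delta)^2=-\frac{\nu^2}2\Big(4\cdot81+9\sum_p(2l_p+1)^2\Big)
=-36\nu n=18\nu\,q(\delta).
$$
Write $\eta\in H^2(T,\R)$ as $\eta_++\eta_-$, where $\eta_+$ is
$Q_8$-invariant and $\eta_-$ lies in the negative definite complement.
The class $r^*\eta$ is orthogonal to the $C_p$ and pulls back to
$2\nu(3\eta_+-\eta_-)$ on $B$. So
$$
(r^*\eta)^2=18\nu\,q(\eta)-16\nu\,q(\eta_-).
$$
Therefore \eqref{volume} holds if and only if $\omega_-=0$. \qed

\punkt\label{core} The rest of this section concerns case (B). Let
$\xi_0\subset T$ be the union of the constant particles, $m$ its
length, and $I_t$ its ideal at $t$.

\begin{claim}{Proposition}
In case (B), the group $\Pi$ preserves $\omega$ and the preimage of
$\xi_0$ in $E$. Moreover, each $I_t$ is an isolated fixed point, in the
Hilbert scheme, of the stabilizer of $t$ in $\Pi$.
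\end{claim}

Put $\lambda=[\Pi:\Lambda]$, so that $n=k\lambda+m$. Let
$\varphi:T\to\bar S=E/\Pi$ be the projection, and let
$\sigma:S\to\bar S$ be the minimal resolution, a K3 surface. Let $S^0$
be the smooth part of $\bar S$. By Lemma~\ref{mirror}, $\xi_0$ lies
over the singular points.

We have $\h^k/G=\bar S^{(k)}$, so $Z$ is bimeromorphic to $S^{[k]}$.
Fix general $x_2,\dots,x_k$ and let $x_1$ vary near a singular point.
The preimage of this slice in $Z$ is a crepant, hence minimal,
resolution. So the family $\varphi^{-1}(x)\sqcup\xi_0$, $x\in S^0$,
extends to a holomorphic map $S\to T^{[\lambda+m]}$. Let $\V$ be the
pullback of the tautological bundle to $S$.

For $k\geq2$, write $H^2(Z)=H^2(S)\oplus\Z\delta_S$, where
$q_Z(\delta_S)=2-2k$. For $k=1$ put $\delta_S=0$. Comparing orders
along the exceptional divisors gives
$r^*\delta=-c_1(\V)+\lambda\delta_S$. For $\eta\in H^2(T,\R)$, the
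class $r^*\eta$ is orthogonal to $r^*\delta$ and has square
$\lambda q(\bar\eta)$, where $\bar\eta$ is the $\Pi$-average of $\eta$.
Thus \eqref{volume} becomes
\begin{equation}\label{defect}
\lambda\big(q(\bar\omega)-q(\omega)\big)
+\eps^2\big(c_1(\V)^2+2\lambda(\lambda+m)\big)=0 .
\end{equation}
Since $\Pi$ fixes a positive $3$-space, the first term is non-negative,
and it vanishes only if $\omega$ is $\Pi$-invariant.

\punkt We show that the second term is also non-negative. Let $L,L'$ be
general flat line bundles on $T$, and let $\V_L,\V_{L'}$ be the
pullbacks of their tautological bundles. These have the same Chern
character as $\V$, and locally over $\bar S$ they are isomorphic to
$\V$. On $S^0$ we have $\V_L=\varphi_*L\oplus\calo^m$.

Pull back to a torus which is a Galois cover of $\bar S$ and apply
Hartogs' theorem. We see that all sections over $S^0$ of $\V_L$, of
$\V_L^*$ and of $\V_L^*\otimes\V_{L'}$ are constant and involve only
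the summands $\calo^m$.

Put $h=h^0(S,\V_L)$. All constant sections of $\V_L^*$ extend to $S$,
since every subscheme of the family contains $\xi_0$. So
$h^2(\V_L)=m$.

We claim that $h^1(\V_L)=0$. Locally over $\bar S$, the bundle $\V_L$
is generated by the sections $(f,f|_{\xi_0})$, where $f$ is a local
section of $L$. Hence $R^1\sigma_*\V_L=0$. Modulo $\sigma_*\V_L$ we
have
$$
(f,0)\equiv(0,-f|_{\xi_0}),\qquad
(0,c\otimes s)\equiv(0,(c\circ\varphi)s)
$$
for $c\in\calo_{\bar S}$ and $s\in\calo/I_t$. So the constant sections
surject onto the finite length sheaf
$(\varphi_*L\oplus\calo^m)/\sigma_*\V_L$. Since
$H^1(\bar S,\varphi_*L\oplus\calo^m)=0$, the claim follows, and
$\chi(\V)=m+h$.

Applying a homomorphism $\V_L\to\V_{L'}$ to the sections
$(f,f|_{\xi_0})$, we see that its constant matrix takes values in
$H^0(\V_{L'})$. So $\Hom(\V_L,\V_{L'})$ has dimension at most $mh$. By
Serre duality the same holds for $\Ext^2$. The Riemann-Roch formula on
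$S$ gives
$$
\chi(\V,\V)=2(\lambda+m)\chi(\V)-2(\lambda+m)^2-c_1(\V)^2 .
$$
Combining these facts, we obtain
$$
c_1(\V)^2+2\lambda(\lambda+m)\geq2\lambda h+\dim\Ext^1(\V_L,\V_{L'}).
$$
By \eqref{defect}, $\omega$ is $\Pi$-invariant, $h=0$, and
$\V_L^*\otimes\V_{L'}$ has no cohomology.

\punkt Let $p\in\bar S$ be a singular point and $C=\sigma^{-1}(p)$.
Near $C$ the bundle $\V$ splits as $\bigoplus\V_t$, according to the
supports $t\in T$. By the vanishing just proved, the constant
$m\times m$ matrices map isomorphically onto the first local cohomology
of $\V^*\otimes\V$ along the exceptional curves. This map respects the
blocks, and $H^1_C(\calo)=0$. So for $t,t'\in\varphi^{-1}(p)$,
\begin{equation}\label{local}
\Hom_\C(\calo/I_t,\calo/I_{t'})\cong H^1_C(\V_t^*\otimes\V_{t'}).
\end{equation}
In other words, a homomorphism $\V_t\to\V_{t'}$ defined off $C$ becomes
regular after adding a unique constant matrix.

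An element $\gamma\in\Pi$ taking a lift of $t'$ to a lift of $t$ gives
an isomorphism $\gamma^*$ between the moving parts of $\V_t$ and
$\V_{t'}$. Let $g_\gamma$ be the constant matrix such that
$F_\gamma=\gamma^*\oplus g_\gamma$ is regular. By uniqueness, the
$g_\gamma$ are compatible with composition, so they are invertible. For
a germ of a function $f$ at $t$, the homomorphism
$F_\gamma f-(\gamma^*f)F_\gamma$ is a regular constant matrix, hence
zero. So $g_\gamma$ is a $\gamma$-semilinear isomorphism of modules,
and $\gamma^*I_t=I_{t'}$. This proves the invariance of $\xi_0$.

\punkt It remains to show that $I_t$ is isolated. Let $\Gamma$ be the
stabilizer of $t$. Equip its rational representation ring with the
usual scalar product. Let $1$, $d$ and $v$ be the classes of the
trivial representation, of the regular one, and of $\calo/I_t$. Let
$\Theta$ be multiplication by $2-[E]$, so that $\Theta d=0$. The matrix
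description in \ref{blocks} shows that the fixed locus of $\Gamma$ has
dimension $2(v,1)-(v,\Theta v)$ at $I_t$.

For a bundle $\F$ near $C$, let $\chi_p(\F)$ be the sum of the lengths
of $(\sigma_*\F)^{**}/\sigma_*\F$ and $R^1\sigma_*\F$. Off $C$, the
bundle is given by a representation $F$ of $\Gamma$. The local
Riemann-Roch formula \cite{Wa}, \cite{Bl} states that
$$
\chi_p(\F)=-{\rm ch}_2(\F)+\frac1{|\Gamma|}\sum_{\gamma\neq1}
\frac{\tr(\gamma|F)-\dim F}{2-\tr(\gamma|E)},
$$
where the Chern character is taken relative to this flat structure.

For a representation $y$ put $\V_y=\Hom_\Gamma(y,\V_t)$ and
$c(y)=c_1(\V_y)$. The rank of $\V_y$ is $(d+v,y)$. Since $h=0$, we have
$\chi_p(\V_y)=(v,y)$. The group $R^1\sigma_*\F$ is dual to
$H^1_C(\F^*)$, so \eqref{local} gives
$\chi_p(\V_y^*\otimes\V_{y'})=2(v,y)(v,y')$.

Let $c^0(y)$ be the classes obtained when $\xi_0$ is empty. They belong
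to the tautological bundles of the McKay correspondence \cite{GV},
\cite{KaVa}, for which all these $\chi_p$ vanish. We have $c^0(1)=0$,
and the classes of the other irreducible representations form the basis
dual to the components of $C$. Hence
$c^0(y)\cdot c^0(\Theta z)=(d,y)(1,z)-(y,z)$. Comparing the
Riemann-Roch formulas for the two families, we find
$$
c(y)\cdot c(y')=c^0(y)\cdot c^0(y')-(d,y)(v,y')-(v,y)(d,y').
$$

Extend $c$ by linearity. There is one more irreducible representation
than there are components of $C$, so $c(y)=0$ for some $y\neq0$. Taking
$y'=\Theta z$ for all $z$ gives $y=(d,y)(1-\Theta v)$, so
$(d,y)\neq0$. Taking $y'=1$ then gives $2(v,1)-(v,\Theta v)=0$. This
proves Proposition~\ref{core}. \qed

\section{Proof of the main theorem}\label{final}

\punkt We check that a non-empty set $K^\Pi$ is a trianalytic
submanifold. Choose a sublattice $\Lambda'\subset\Lambda$ of finite
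index $e$ which is normal in $\Pi$, and put $T'=E/\Lambda'$. Taking
preimages embeds $K$ into a fiber $K'$ of the summation map of
$T'^{[en]}$. The group $\Pi/\Lambda'$ fixes a point of $K'$, so it acts
on $K'$.

By \ref{cone}, the class $\omega-\eps\delta$ is K\"ahler on $K'$. It is
$\Pi$-invariant, so $\Pi/\Lambda'$ preserves the corresponding
hyperk\"ahler structure. The variety $K$ is a component of the fixed
locus of $\Lambda/\Lambda'$, and it inherits the hyperk\"ahler
structure with class $e\kappa$. Now $K^\Pi$ is a union of components of
the fixed locus of $\Pi/\Lambda'$, so it is smooth and trianalytic. The
octahedral surfaces are trianalytic by Proposition~\ref{octa.proof}.

\punkt Conversely, let $X$ be irreducible and trianalytic, of dimension
$2k>0$, and apply Proposition~\ref{types}.

In case (A), let $\Pi\subset E$ be the preimage of the finite subgroup.
The components of $K^\Pi$ are fibers of the summation map of
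$(E/\Pi)^{[k+1]}$. They have dimension $2k$, so $X$ is one of them.

In case (B), Proposition~\ref{core} shows that $\Pi$ is
crystallographic, that $X\subset K^\Pi$, and that $K^\Pi$ has dimension
$2k$ at a general point of $X$. So $X$ is a component of $K^\Pi$, and
it is bimeromorphic to $S^{[k]}$.

In case (C), $X$ is octahedral by Proposition~\ref{octa.proof}.

Finally, on a two-dimensional component of $K^\Pi$ the velocities of
the moving points, divided by one of them, form a group. For an
octahedral surface they form the set $\{\pm1,\pm\qi,\pm\qj\}$. So the
two classes are disjoint, and Theorem~\ref{main} is proved. \qed

\section{Deformations of the Kummer variety}

\punkt We prove Theorem~\ref{general}. Assume that $W$ is not defined
over a field of degree at most two. Let $V=N^\perp$ be the smallest
rational subspace containing $W$. Then $\dim V\geq4$ and $\rk N\leq3$.

The Lie algebra $\so(H^2(M),q)$ acts rationally on the cohomology of
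$M$, and $\so(W)$ acts as the Lie algebra of $SU(2)$ \cite{LL}.

\begin{claim}{Lemma}
The class of any trianalytic subvariety of $M$ is annihilated by
$\so(V)$.
\end{claim}

\proof Its annihilator $\mathfrak g$ is a rational subalgebra
containing $\so(W)$. As an $\so(W)$-module it is
$\so(W)\oplus(W\otimes W_1)\oplus{\mathfrak k}$, with
$W_1\subset W^\perp$ and ${\mathfrak k}\subset\so(W^\perp)$. Put
$V_1=W\oplus W_1$. Taking brackets, we see that $\mathfrak g$ contains
$\so(V_1)$ and preserves $V_1$.

So $V_1$ is an irreducible $\mathfrak g$-submodule, orthogonal to all
the others. Its Galois conjugates are therefore pairwise equal or
orthogonal. Since $b_2(M)=7$, either $V_1$ is rational, or $V_1=W$ has
exactly two conjugates. The second case is excluded, so $V_1\supset V$.
\qed

\punkt\label{chain} We now use chains of twistor families, as in
\cite{V4}. Call a vector $e\in V$ {\em generic} if
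$e^\perp\cap H^2(M,\Z)=N$. Call a subspace generic if it contains a
generic vector; such vectors are then dense in it. The space $W$ is
generic.

Take an induced complex structure with a generic period plane. Its
N\'eron-Severi group $N$ is orthogonal to a K\"ahler class, so it has
no curves, and its K\"ahler cone is the whole positive cone. Changing
the K\"ahler class, we can replace $W$ by any positive $3$-space in $V$
containing this plane. By the lemma and \ref{criterion}, all
trianalytic subvarieties of $M$ remain trianalytic.

Two generic $3$-spaces close to a given positive one have close generic
bases. We can pass from one to the other by changing one vector at a
time. The manifold of positive $3$-spaces in $V$ is connected, so we
reach every generic one in finitely many steps.

\punkt\label{good} Identify $H^2(M,\Z)$ with $v^\perp$ in the even
unimodular lattice $\tilde\Lambda$ of signature $(4,4)$, where
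$v^2=2n$. If $w\in\tilde\Lambda$ is isotropic and $(v,w)=1$, then
$\delta_w=v-2nw$ is a parallel transport of $\delta$. Indeed, $\delta$
has this form, and all such vectors are related by Eichler
transvections, which are monodromy operators \cite{Ma}.

Let $L$ be the saturation of $N\oplus\Z v$. Call $N$ {\em good} if
there is $\xi\in L^*$ with $(\xi,v)=1$ and $\xi^2>0$. We first prove
the theorem for good $N$.

There is an isotropic $w\in\tilde\Lambda$ whose projection to $L^*$ is
$\xi$. Indeed, over each $\Z_p$ the primitive embedding of $L$ is
unique, by Witt's theorem \cite{Kn}. So we may take it to be the
embedding into a summand $L\oplus L^*$ with $L^*$ isotropic, where the
claim is obvious. We have to represent $-\xi^2\neq0$ by a coset of a
lattice in $V$. For indefinite forms in at least four variables, local
solutions give a global one \cite[Chapter 9, Theorem 1.5]{Ca}.

The projection of $\delta_w$ to $V$ has square $-4n^2\xi^2<0$. So
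$V\cap\delta_w^\perp$ contains positive $3$-spaces. Take a very general
plane in a very general one of them. It is the period of a Mumford-Tate
generic torus $T$ of Picard number $\rk N$. It lies in a generic
positive $3$-space $W'\subset V$, which we choose not to be defined
over a number field. By \ref{chain}, $W'$ is the period of a
hyperk\"ahler structure on $M$. The argument can be reversed, so this
structure has the same trianalytic subvarieties as the original one.

By the Torelli theorem \cite{V4}, the induced complex structure
corresponding to our plane is bimeromorphic to the Kummer variety $K$
of $T$. Its K\"ahler class pairs positively with the effective class
$2\delta$, so it is K\"ahler on $K$ by \ref{cone}. Hence the
bimeromorphic map is an isomorphism. This proves the first assertion.

Let $\rk N\leq1$. A linear part $\gamma\neq\pm1$ in
Theorem~\ref{main} would give the subspace
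$(\gamma^*-1)H^2(T,\Q)$ of rank two in the N\'eron-Severi space of $T$.
So there are no octahedral surfaces, and every $\Pi$ has linear parts
$\pm1$. Then $\Pi/\Lambda$ acts on $K$, trivially on $H^2$. Such a
group preserves all the hyperk\"ahler structures in our chain. This
proves the second assertion.

\punkt It remains to see when $N$ is good. Project $L/\Z v$ to a
lattice $\bar L\subset N\otimes\Q$, with the norm $|y|^2=-q(y)/2n$. The
function $t=(\,\cdot\,,v)/2n$ induces a character $\bar L\to\R/\Z$. The
lattice $N$ is good if and only if this character lifts to a linear
form of norm less than $1$. This is clear for $N=0$.

Let $\rk N=1$. Choose $s\in L$ which projects to a generator $y$ of
$\bar L$ and has $0\leq t(s)\leq\frac12$. If $N$ is not good, then
$|y|\leq t(s)$, so $0\leq s^2<(s,v)\leq n$. By \cite{Yo}, \cite{KLM},
the existence of such an $s$ makes the generator of $N$ a wall divisor.
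A wall divisor of type $(1,1)$ is never orthogonal to a K\"ahler class,
so this is impossible. The same argument applies to any primitive
sublattice of rank one in $N$.

Consider the primitive negative definite sublattices of $H^2(M,\Z)$ of
rank $2$ or $3$ which are not good, but all of whose proper primitive
sublattices are good. We claim that they are spanned over $\Q$ by
vectors of bounded norm.

Otherwise there is a sequence of them in which some successive minima
of $\bar L$ tend to infinity and the others stay bounded. The latter
span a proper primitive sublattice $\bar L_0$. The norms and the values
of $t$ have bounded denominators, so we may assume that $\bar L_0$ and
its character are the same for all terms. This character has a lift of
norm less than $1$. Its extensions to lifts on $\bar L$ form a coset of
$(\bar L/\bar L_0)^*$, and the covering radius of this lattice tends to
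zero. So the terms are eventually good, a contradiction.

Let $\D$ be the set of positive $3$-spaces orthogonal to one of these
sublattices. Each sublattice defines a submanifold of codimension $6$
or $9$. Only finitely many integral vectors of bounded norm are
orthogonal to members of a compact family of positive $3$-spaces, so
the union is locally finite. If $W\notin\D$, then $N$ is good, and
\ref{good} completes the proof of Theorem~\ref{general}. \qed

\end{document}
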